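# The Kanade–Russell identities modulo nine: a cubic refinement, Hickerson's conjectures, and the reflections modulo 45

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizuno and Xia recently proved the Kanade–Russell identities modulo nine. We refine the three symmetric identities by evaluating each double sum with its first index restricted to a residue class modulo 3. This rests on a new product identity involving a cube root of unity. We also prove Hickerson's four conjectures, which completes the evaluation of the double sum for all integer linear terms. Finally, we prove all ten modulo 45 conjectures of Warnaar and of Uncu and Zudilin.

## 1. Known and new results

Throughout, $p=q^3$, $\omega=e^{2\pi i/3}$, and $\zeta$ denotes either primitive cube root of unity. We write $(a_1,\dots,a_k;q)_\infty=\prod_i\prod_{j\ge0}(1-a_iq^j)$. Put
$$F(x,y)=\sum_{m,n\ge0}\frac{q^{m^2+3mn+3n^2}x^my^n}{(q;q)_m(p;p)_n},\qquad S(a,b)=F(q^a,q^b).$$

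The following identities were conjectured by Kanade and Russell [KR] and, for the fifth, by Russell. The sum sides are due to Kurşungöz [Ku] and to Uncu and Zudilin [UZ]. Mizuno [M] proved the first three, and Xia [X] independently proved all five.

**Theorem 0 (Mizuno; Xia).**
$$\begin{aligned}
S(0,0)&=P_1:=1/(q,q^3,q^6,q^8;q^9)_\infty, & S(1,3)&=P_2:=1/(q^2,q^3,q^6,q^7;q^9)_\infty,\\
S(2,3)&=P_3:=1/(q^3,q^4,q^5,q^6;q^9)_\infty, & S(1,2)&=P_4:=1/(q^2,q^3,q^5,q^8;q^9)_\infty,
\end{aligned}$$
$$S(1,4)+qS(2,4)=P_5:=1/(q,q^4,q^6,q^7;q^9)_\infty .$$

These papers also evaluate the corresponding dual sums, which have mixed term $-3mn$. To my knowledge these are the best previous results, and the conjectures proved below were open.

### A refinement of the three symmetric identities

**Theorem 1.** If $t^3=q$, then
$$F(\zeta,1)+\zeta^2t\,F(\zeta q,q^3)-t^2F(\zeta q^2,q^3)=\prod_{k\ge1,\ 3\nmid k}(1-t^k)(1-\zeta t^k).$$

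So Mizuno's three sums, twisted by $\zeta^m$, form the 3-dissection of one product. Let $(a_i,b_i)=(0,0),(1,3),(2,3)$ for $i=1,2,3$. The part of $S(a_i,b_i)$ with $m\equiv r\pmod 3$ is
$$\tfrac13\left(P_i+\omega^{-r}F(\omega q^{a_i},q^{b_i})+\omega^{r}F(\omega^2q^{a_i},q^{b_i})\right).$$
Theorems 0 and 1 therefore evaluate all nine restricted sums. Theorem 0 alone gives only their totals over $r$.

### Hickerson's conjectures and four further identities

Put $U_\zeta=(\zeta q,\zeta q^2,\zeta^2q^2,\zeta^2q^3;p)_\infty$ and $V_\zeta=(\zeta q,\zeta^2q,\zeta q^2,\zeta^2q^3;p)_\infty$.

**Theorem 2.**
$$S(1,1)-\zeta qS(2,4)=U_\zeta,\qquad S(0,-1)+\zeta S(0,2)=-\zeta^2V_\zeta, \tag{1.1}$$
$$\begin{aligned}F(\zeta q,q)-\zeta^2qF(\zeta q^2,q^4)&=(\zeta^2q;q)_\infty(q^2;p)_\infty,\\ F(\zeta,q^{-1})+\zeta F(\zeta,q^2)&=-\zeta^2(\zeta^2q;q)_\infty(q;p)_\infty.\end{aligned}\tag{1.2}$$

The four identities (1.1) are Hickerson's conjectures, recorded in [Ko, §3]. The second is printed there without the minus sign, which the constant terms force. The identities (1.2) appear to be new.

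Hickerson showed that the sums $S(a,b)$, $a,b\in\mathbb Z$, span a nine-dimensional space over $\mathbb C(q)$. Theorem 0 evaluates five basis elements, and (1.1) evaluates the other four.

### The reflections modulo 45

Let
$$g(q)=\sum_{k\in\mathbb Z}(-1)^kq^{k(5k-1)/2},\qquad h(q)=\sum_{k\in\mathbb Z}(-1)^kq^{k(5k-3)/2}.$$
The Rogers–Ramanujan functions are $G=g/(q;q)_\infty=1/(q,q^4;q^5)_\infty$ and $H=h/(q;q)_\infty=1/(q^2,q^3;q^5)_\infty$.

Given Laurent series $\rho_0,\rho_1$, define $\rho_k$ for $k\in\mathbb Z$, and then $T^\rho$, by
$$\rho_k=\rho_{k+1}+q^{k+1}\rho_{k+2},\qquad T^\rho(a,b)=\sum_{n\ge0}\frac{q^{3n^2+bn}\rho_{a-3n}}{(p;p)_n}. \tag{1.3}$$
Write $X$ and $Y$ for $T^\rho$ when $(\rho_0,\rho_1)=(1,0)$ and $(0,1)$. In these two cases induction gives $\operatorname{ord}_q\rho_{-k}\ge-k^2/4$ for $k\ge0$. So all the sums converge $q$-adically. The $q$-Pascal rule gives, for $a\le1$,
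$$X(a,b)=\sum_{m,n\ge0}\frac{q^{m^2-3mn+3n^2+am+bn}}{(p;p)_n}{3n-m-a\brack m}_q,$$
$$Y(a,b)=\delta_{a,1}+\sum_{m,n\ge0}\frac{q^{m^2-3mn+3n^2+am+bn}}{(p;p)_n}{3n-m-a-1\brack m}_q .$$
Uncu and Zudilin [UZ, §4] obtained sums of exactly this form by applying $q\mapsto1/q$ to the finite Kanade–Russell generating functions.

**Theorem 3.** For arbitrary $\rho_0,\rho_1$ and $T=T^\rho$,
$$\frac{T(0,1)}{P_4}=\frac{(1+q)T(0,2)+q^2T(-1,5)}{P_5}=\rho_0G(q^9)+\rho_1q^2H(q^9), \tag{1.4}$$
$$U_\zeta\big(qT(-2,4)-\zeta T(1,1)\big)=V_{\zeta^2}\big(T(0,2)-\zeta T(1,-1)\big)=\frac{\rho_0h(\zeta q)-\zeta\rho_1g(\zeta q)}{(q;q)_\infty}. \tag{1.5}$$

The cases $T=X,Y$ of (1.4) are Warnaar's two conjectures and the two asymmetric conjectures of [UZ]. Formula (1.5) gives products for reflections of Hickerson's sums, a problem studied by Konenkov [Ko]. For instance, his series $F_1$ and $G_1$ are $X(1,-1)$ and $qX(0,2)$.

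The remaining six conjectures of [UZ] each have two forms. They involve
$$\langle c_1,c_2,c_3,c_4\rangle=\frac{(q^{45};q^{45})_\infty}{(p;p)_\infty\prod_{j}(q^{c_j},q^{45-c_j};q^{45})_\infty}.$$

**Theorem 4.**
$$\begin{aligned}
q^{-1}Y(0,0)&=\langle1,8,13,20\rangle-q\langle4,7,13,20\rangle+q^5\langle7,16,17,20\rangle\\
&=\langle2,8,11,20\rangle+q^3\langle2,14,20,22\rangle-q^8\langle17,19,20,22\rangle,\\
X(-1,3)&=\langle2,5,16,19\rangle-q^2\langle5,8,14,19\rangle+q^2\langle5,11,13,14\rangle\\
&=q^{-4}\langle1,4,5,17\rangle-q^{-4}\langle1,5,7,11\rangle-q\langle4,5,16,22\rangle,\\
Y(1,0)&=\langle4,7,10,13\rangle-q^4\langle7,10,16,17\rangle-q^7\langle10,17,19,22\rangle\\
&=q^{-1}\langle1,8,10,13\rangle-q^{-1}\langle2,8,10,11\rangle-q^2\langle2,10,14,22\rangle,\\
X(0,0)&=\langle1,7,11,20\rangle+q^6\langle11,13,14,20\rangle-q^6\langle8,14,19,20\rangle\\
&=\langle1,4,17,20\rangle-q^4\langle2,16,19,20\rangle-q^5\langle4,16,20,22\rangle,\\
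Y(-1,3)&=\langle2,5,14,22\rangle-q^2\langle5,7,16,17\rangle-q^5\langle5,17,19,22\rangle\\
&=q^{-3}\langle1,5,8,13\rangle-q^{-3}\langle2,5,8,11\rangle-q^{-2}\langle4,5,7,13\rangle,\\
q^{-2}X(1,0)&=q^{-4}\langle1,4,10,17\rangle-q^{-4}\langle1,7,10,11\rangle-q^2\langle10,11,13,14\rangle\\
&=\langle2,10,16,19\rangle+q\langle4,10,16,22\rangle-q^2\langle8,10,14,19\rangle.
\end{aligned}$$

### Methods and credit

Theorems 1 and 2 are special values of one-parameter integral formulas of Askey–Wilson type (Propositions 5 and 6). Their proofs do not use Theorem 0. The integrands were suggested by Xia's use of divided differences. Rosengren [R] earlier used contour integrals for the modulo 12 conjectures.

Theorems 3 and 4 do use Theorem 0. They follow from a symmetry of order three and a conserved pairing, the latter suggested by Mizuno's bilinear identities. The use of Schur-type polynomials as a basis for the recurrence in (1.3) is as in [GIS].

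## 2. Preliminaries

Shifting a summation index gives the well-known relations
$$F(x,y)-F(qx,y)=qxF(q^2x,py),\qquad F(x,y)-F(x,py)=pyF(px,p^2y). \tag{2.1}$$

In Sections 3 and 4 we take $0<q<1$, which suffices by analytic continuation. For $0<Q<1$ and $f$ holomorphic in an annulus about $0$, define
$$L_Q(f)=\oint f(z)\,z^{-1}(Q,z^2,Q/z^2;Q)_\infty\frac{dz}{2\pi iz}.$$
By the triple product identity, $L_Q(z^{2m})=0$ and $L_Q(z^{2m+1})=(-1)^mQ^{m(m+1)/2}$. Checking on monomials gives
$$L_Q(f(1/z))=-L_Q(f),\qquad L_Q(z^kf(z))=-Q^{(k-1)/2}L_Q\big(z^{k-2}f(Q^{1/2}z)\big). \tag{2.2}$$
In particular, if $f(z)=f(1/z)$, then $L_Q(z^nf)$ is an odd function of $n$.

## 3. Proof of Theorem 1

In this section $L=L_q$ and $y=D^2$. Put
$$B_D(z)=\frac{(\zeta qDz,\zeta qD/z;q)_\infty}{(Dz^3,qDz^3,Dz^{-3},qDz^{-3};p)_\infty},\qquad \lambda_n=L\big(z^n(1-Dz^{-3})B_D\big),$$
with the contour in $|qD|<|z|^3<1/|D|$. Define
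$$(s_0,s_1,s_2)=(qy;p)_\infty\left(\lambda_1,\ \frac{\zeta\lambda_2}{qD},\ -\frac{\lambda_3}{q}\right).$$
The substitution $(D,z)\mapsto(-D,-z)$ shows that these are holomorphic functions of $y$ for $|qy|<1$.

**Proposition 5.** $(s_0,s_1,s_2)=\big(F(\zeta qy,qy),\,F(\zeta q^2y,q^4y),\,F(\zeta q^3y,q^4y)\big)$.

*Proof.* Write $s_i'=s_i(py)$ and consider the system
$$s_2=s_0'+\zeta q^4ys_1',\qquad s_0-s_1=\zeta q^2ys_2+q^4ys_1',\qquad s_1-s_2=\zeta q^3ys_0'-q^4y(s_1'-s_2'). \tag{3.1}$$
Comparing coefficients of $y^n$ shows that it has at most one power series solution with $s_0(0)=1$. Both triples have $s_0(0)=1$.

The $F$-triple satisfies (3.1). The first equation is an instance of (2.1). The second equates the two expressions for $F(\zeta q^2y,qy)$ given by (2.1). For the third, put $f=F(\zeta q^4y,q^7y)$ and $f^*=F(\zeta q^7y,q^{10}y)$. Then (2.1) gives
$$s_1-s_2=\zeta q^3yf,\qquad s_0'-f=q^7yf^*,\qquad s_1'-s_2'=\zeta q^6yf^*.$$

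It remains to check (3.1) for the integrals when $D$ is small. Put
$$\tilde B=\frac{B_D}{(1-\zeta qDz)(1-\zeta qD/z)},\qquad \nu_n=L(z^n\tilde B),\qquad e_n=\nu_n-D\nu_{n-3}.$$
Then $e_0=De_3$ and
$$\lambda_n=(1+\zeta^2q^2y)e_n-\zeta qD(e_{n+1}+e_{n-1}). \tag{3.2}$$

Let $D'=q^{3/2}D$ and $m_k=L(z^{k-2}B_{D'}(q^{1/2}z))$. By (2.2), $L(z^kB_{D'})=-q^{(k-1)/2}m_k$, so $m_{-k}=-q^km_k$. From the products,
$$(1-\zeta q^2Dz)B_{D'}(q^{1/2}z)=(1-Dz^3)(1-qDz^3)\tilde B.$$
Multiplying by $z^{k-2}$ and applying $L$ gives
$$\mathrm E_k:\quad m_k-\zeta q^2Dm_{k+1}=\nu_{k-2}-(1+q)D\nu_{k+1}+qy\nu_{k+4}.$$
The equations $\mathrm E_{-1}$, $\mathrm E_{-2}$, $\mathrm E_0+qy\mathrm E_{-2}$ and $\mathrm E_1+qy\mathrm E_{-3}$ read
$$\begin{aligned}
(1-qy)e_3&=qm_1,\\
e_4-qDe_1&=q^2m_2-\zeta q^3Dm_1,\\
(1-qy)(e_2+qDe_1)&=\zeta q^2D(1-q^2y)m_1+q^3ym_2,\\
(1-qy)(e_1+qDe_2)&=-m_1+\zeta q^2D(1-q^3y)m_2+q^4ym_3 .
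\end{aligned}$$
Insert these in (3.2). For $\{i,j\}=\{1,2\}$, use
$$(1+\zeta^2q^2y)e_i-\zeta qDe_j=(e_i+qDe_j)+\zeta^2qD(e_j+qDe_i).$$
Omitting the common factor $(q^4y;p)_\infty$, we obtain
$$\begin{aligned}
s_0&=(-1-\zeta q^2y+q^3y-q^5y^2)m_1+q^2D(\zeta-\zeta q^3y+\zeta^2q^2y)m_2+q^4ym_3,\\
s_1&=-(1+\zeta^2q^3y)m_1+\zeta q^2D(2-q^3y)m_2+q^4ym_3,\\
s_2&=-(1+\zeta^2q^3y)m_1+\zeta q^2Dm_2 .
\end{aligned}$$
With the same factor omitted, the definitions at $D'$ give
$$s_0'=-m_1-q^2Dm_2,\qquad q^4ys_1'=-\zeta q^3ym_1-\zeta q^2Dm_2,\qquad s_2'=m_3.$$
These expressions satisfy (3.1) identically in $m_1,m_2,m_3$. ∎

Now let $D\uparrow q^{-1/2}$. Shrink the contour to $|z|^3=q^{3/2}$, crossing the three simple poles $z^3=qD$. This gives
$$\lambda_n=\frac13\sum_{z^3=qD}z^{n-1}\frac{(q,z^2,q/z^2,\zeta qDz,\zeta qD/z;q)_\infty}{(qy,q^2y,q^2,q^3;p)_\infty}+O(1).$$
The factor $(qy;p)_\infty$ tends to $0$ and so removes the bounded term. In the limit, $t=z^2$ runs over the cube roots of $q$, and $z=qD/t$. Put $\Psi(t)=(t,t^2,\zeta t,\zeta t^2;q)_\infty$. Proposition 5 becomes
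$$F(\zeta,1)=\tfrac13\sum_t\Psi(t),\qquad \zeta^2F(\zeta q,q^3)=\tfrac13\sum_tt^{-1}\Psi(t),\qquad -qF(\zeta q^2,q^3)=\tfrac13\sum_tt\,\Psi(t).$$
This is the 3-dissection asserted in Theorem 1. ∎

## 4. Proof of Theorem 2

In this section $L=L_p$, $\kappa\in\{q,q^2\}$, $x=d^2$, $c=\kappa d^3$ and $\Delta(z)=1+z+z^2$. For $|d|<1$, integrating over the unit circle, put
$$\Phi_d(z)=\frac{(cz,c/z;p)_\infty}{(\omega dz,\omega^2dz,\omega d/z,\omega^2d/z;q)_\infty},\qquad M(x)=L(z\Phi_d),\qquad J(x)=(x;q)_\infty M(x).$$

**Proposition 6.**
$$J(x)=\begin{cases}F(qx,q^2x^3),&\kappa=q^2,\\ (1+qx^2)F(q^2x,q^4x^3)+q^2xF(q^3x,q^7x^3),&\kappa=q.\end{cases}$$

*Proof.* Take $d$ small. Since $\Phi_d(z)=\Phi_d(1/z)$,
$$(1-x)M(x)=L(z\Delta(d/z)\Phi_d),\qquad M(x)=-L\big(z^{-1}(1-cz/p)\Phi_d\big).$$
Use the first formula at $q^{1/2}d$ and the second at $q^{3/2}d$, and apply (2.2). With $B=\Phi_d/((1-cz)(1-c/z))$, this gives the second and fourth lines below. The other two lines are immediate.
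$$\begin{aligned}
M(x)&=L\big(z(1-cz)(1-c/z)B\big),\\
(1-qx)M(qx)&=-L\big(z^{-1}(1-c/z)\Delta(dz)\Delta(qdz)B\big),\\
M(q^2x)&=L\big(z\Delta(dz)\Delta(d/z)B\big),\\
q^3M(q^3x)&=L\big(z^{-3}\Delta(dz)\Delta(qdz)\Delta(q^2dz)B\big).
\end{aligned}$$
Put $\mu_1=L(zB)$, $\mu_2=dL(z^2B)$, $\mu_3=L(z^3B)$, and $J_\ell=J(q^\ell x)=(q^2x;q)_\infty j_\ell$. Expanding the four Laurent polynomials gives
$$\begin{aligned}
j_0&=(1-x)(1-qx)\big[(1+\kappa^2x^3)\mu_1-\kappa x\mu_2\big],\\
j_1&=\big[1-\Delta(q)x-\kappa(1+q)x^2(1-qx)\big]\mu_1-x\big[q+q^2+\kappa(1-q^2x^2)\big]\mu_2-q^2x^2\mu_3,\\
j_2&=(1+x^2)\mu_1+(1+x)\mu_2+x\mu_3,\\
-q^3j_3&=\Delta(q)(1+q^2)x\mu_1+\Delta(q)(1+q^2x)\mu_2+\Delta(q^2x)\mu_3 .
\end{aligned}$$
Let $C=\Delta(d/z)B$, and define
$$\alpha=(qx;q)_\infty L(zC)=(qx;q)_\infty(1-x)\mu_1,\qquad \beta=(qx;q)_\infty\,dL(z^2C)=(qx;q)_\infty(\mu_2+x\mu_1).$$
Eliminating $\mu_3$ yields
$$J_0=(1+\kappa x^2+\kappa^2x^3)\alpha-\kappa x(1-x)\beta, \tag{4.1}$$
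$$J^*:=J_1+q^2xJ_2=(1-\kappa qx^2)\alpha-x(q+\kappa+\kappa qx)\beta, \tag{4.2}$$
$$\Delta(q^2x)J_2+q^3xJ_3=(1+q(1+q)x)\alpha+(1-q^3x^2)\beta .$$
For both values of $\kappa$, these three equations imply
$$(1+qx+q^4\kappa^{-1}x^2)J_0=(1-q^3x^3)J^*+x(q+\kappa x+\kappa qx^2)\big(\Delta(q^2x)J_2+q^3xJ_3\big). \tag{4.3}$$
This recurrence and $J(0)=1$ determine the power series $J$. So it suffices to check (4.3) for the claimed sums.

For a constant $y$, put $f(z)=F(z,yz^3)$ and $\tilde f(z)=F(q^2z,pyz^3)$. By (2.1),
$$f(qz)=\tilde f(z)+q^2z\tilde f(qz),\qquad f(z)-f(qz)-qzf(q^2z)=pyz^3\tilde f(qz).$$
Eliminating $\tilde f$ gives
$$\mathcal E(z):=f(z)-(1-z)f(qz)-z(1+q+pyz^2)f(q^2z)-q^2z^2f(q^3z)=0.$$
Substitute the claimed sum in (4.3) and subtract the right side from the left. For $\kappa=q^2$, with $y=q^{-1}$, the result is $\Delta(qx)\mathcal E(qx)$. For $\kappa=q$, with $y=q^{-2}$, it is
$$(1+qx+q^3x^2)(1+qx^2)\mathcal E(q^2x)+qx(1+x+qx^2)\mathcal E(q^3x).$$
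Both vanish. ∎

Thus $J$ is entire. The function $C$ is holomorphic for $|qd|<|z|<1/|d|$. With the contour in this annulus, (4.1) and (4.2) therefore hold for $|qx|<1$.

Let $x\to\xi/q$ from inside this disc, where $\xi^3=1$. Put $u=F(\xi q,q)$ and $v=qF(\xi q^2,q^4)$. By Proposition 6, (2.1) and $\mathcal E=0$,
$$(J_0,J^*)\to\begin{cases}\big(F(\xi,q^{-1}),\,F(\xi,q^2)\big),&\kappa=q^2,\\ \big((1+\xi^2/q)u+\xi v,\ u+(\xi+\xi^2)v\big),&\kappa=q.\end{cases} \tag{4.4}$$
In $\alpha$ and $\beta$, shrink the contour to $|z|=q$, crossing the two poles $z=\zeta qd$. This gives
$$\alpha=\sum_\zeta r_\zeta(x)+(qx;q)_\infty O(1),\qquad \beta=\sum_\zeta\zeta qx\,r_\zeta(x)+(qx;q)_\infty O(1),$$
where
$$r_\zeta(x)=\frac{(p,\zeta^2q^2x,\zeta q/x,\zeta\kappa q^4x^2,\zeta^2\kappa q^2x;p)_\infty}{(q,\zeta,\zeta^2qx;q)_\infty}.$$

**The case $\xi=1$.** The error terms vanish in the limit. Since $(q,\zeta,\zeta^2;q)_\infty=3(p;p)_\infty$, the limiting values satisfy
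$$\alpha-\zeta\beta=\tfrac13(1-\zeta^2)(\zeta^2q,\zeta q^2,\zeta\kappa q^2,\zeta^2\kappa q;p)_\infty.$$
For $\kappa=q$, equations (4.1), (4.2) and (4.4) give $u=2\alpha+\beta$ and $v=-\alpha-2\beta$. Hence
$$u-\zeta^2v=(1-\zeta)(\alpha-\zeta\beta)=U_{\zeta^2}.$$
For $\kappa=q^2$ they give $S(0,-1)=(2+q)\alpha+(1-q)\beta$ and $S(0,2)=(1-q)\alpha-(1+2q)\beta$. Hence
$$S(0,-1)+\zeta S(0,2)=(1-\zeta q)(1-\zeta^2)(\alpha-\zeta\beta)=-\zeta^2V_\zeta.$$
This proves (1.1).

**The case $\xi=\zeta$.** Only $r_\zeta$ has a pole at $x=\zeta/q$, and
$$\Delta(qx)\alpha\to\Omega:=(1+\zeta)(\zeta^2q;q)_\infty\frac{(\kappa q,\kappa q^2;p)_\infty}{(p;p)_\infty}.$$
Eliminating $\beta$ from (4.1) and (4.2) gives
$$(q+\kappa x+\kappa qx^2)\Delta(\kappa x)\alpha=(q+\kappa+\kappa qx)J_0-\kappa(1-x)J^*.$$
For $\kappa=q$ the limit of this equation is $(q-1)\Omega=(q-1)(1+\zeta)(u-\zeta^2v)$. For $\kappa=q^2$ it is
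$$q(1-q)(1-\zeta^2q)\Omega=q(1-\zeta^2q)\big(F(\zeta,q^{-1})+\zeta F(\zeta,q^2)\big).$$
These are the identities (1.2). ∎

## 5. A symmetry and a conserved pairing

We now work with formal Laurent series in a fractional power of $q$. Call an array $Z$ on $\mathbb Z^2$ a *solution* if
$$Z(a,b)-Z(a+1,b)=q^{a+1}Z(a+2,b+3),\qquad Z(a,b)-Z(a,b+3)=q^{b+3}Z(a+3,b+6). \tag{5.1}$$
By (2.1), $S$ is a solution. By (1.3), $T=T^\rho$ satisfies
$$T(a,b)-T(a+1,b)=q^{a+1}T(a+2,b-3),\qquad T(a,b)-T(a,b+3)=q^{b+3}T(a-3,b+6). \tag{5.2}$$

**Lemma 7.** If $Z$ is a solution, so is
$$(\sigma Z)(a,b)=(-1)^{a-1}q^{a(a+3)/2-ab+(b-1)(b-2)/3}\,Z(a-b+2,\,3a-2b+3).$$

*Proof.* Let $(a',b')=(a-b+2,3a-2b+3)$. Shifting $(a,b)$ by $(1,0)$, $(2,3)$, $(0,3)$, $(3,6)$ multiplies the prefactor by $-q^{a'}$, $q^{-a-1}$, $q^{3-b'}$, $-q^{-b-b'}$, respectively. So the first relation for $\sigma Z$ at $(a,b)$ is the first relation for $Z$ at $(a'-1,b')$. The second is the second relation for $Z$ at $(a'-3,b'-6)$. ∎

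**Lemma 8.** For a solution $Z$, the quantity
$$[T,Z]_b=T(0,b)Z(1,b+3)-T(1,b)Z(0,b)-q^{b+1}T(-1,b+3)Z(2,b+3)$$
depends only on $b$ modulo 3.

*Proof.* Put $x=q^a$, $y=q^b$, $c=3a+b$, and
$$(z_0,z_1,z_2)=\big(Z(a,c),Z(a+1,c+3),Z(a+2,c+3)\big),$$
$$(t_0,t_1,t_2)=\big(T(a,b),T(a+1,b),T(a-1,b+3)\big).$$
Let $\Pi(a,b)=t_0z_1-t_1z_0-qxy\,t_2z_2$. By (5.1) and (5.2), the two triples at $(a+1,b)$ are
$$\Big(z_1,\ \frac{z_0-z_1}{qx}-xy(z_1-z_2),\ \frac{z_1-z_2}{q^2x}\Big),\qquad\Big(t_1,\ \frac{t_0-t_1}{qx}-yt_2,\ t_2-xt_1\Big).$$
At $(a+1,b-3)$ they are
$$\Big(z_0-qxz_2,\ z_2,\ z_2-\frac{z_0-qxz_2-z_1}{x^2y}\Big),\qquad\Big(t_1+yt_2+\frac{xy}{q}t_0,\ \frac{t_0-t_1}{qx},\ t_0\Big).$$
Substitution gives $\Pi(a+1,b)=-\Pi(a,b)/(qx)=\Pi(a+1,b-3)$. Take $a=-1$. ∎

Let $\chi$ and $\chi_4$ be the nontrivial characters modulo 3 and 4. Define
$$\Theta_{s,j}=\sum_{\substack{n\equiv s\ (5),\ l\equiv j\ (3)\\ n+l\text{ odd}}}(-1)^l\chi(n)\,q^{(n^2+5l^2)/60}.$$

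**Proposition 9.** For every $j$,
$$[T,S]_j=\rho_0H-\rho_1G,\qquad [T,\sigma S]_j=\frac{\rho_0q^{-7/20}\Theta_{1,j}+\rho_1q^{-3/20}\Theta_{2,j}}{(q;q)_\infty(p;p)_\infty},\qquad [T,\sigma^2S]_j=0 .$$

*Proof.* Let $b\to+\infty$ with $b\equiv j\pmod3$, and take $q$-adic limits in Lemma 8. We have $T(a,b)\to\rho_a$. By the Rogers–Ramanujan identities, $S(0,b)\to G$ and $S(1,b)\to H$. This gives the first formula. The third follows from
$$\sigma^2S(a,b)=\pm q^{b^2/6+O(b)}S(b-2a+1,b-3a+3)\to0.$$

In the double sum for $\sigma S(a,b)$, put $l=6n-2b+3(m+a+1)$. The total exponent of $q$ becomes
$$\frac{m^2}4+\frac{(1-a)m}2+\frac{l^2}{12}-\frac{a^2}4-\frac1{12}.$$
For fixed $(m,l)$ we have $n\to\infty$. Therefore
$$\sigma S(a,b)\to\frac{(-1)^{a-1}q^{-a^2/4-1/12}}{(p;p)_\infty}\sum_{m\ge0}\frac{q^{m^2/4+(1-a)m/2}}{(q;q)_m}\sum_{\substack{l\equiv j\ (3)\\ l\equiv m+a+1\ (2)}}q^{l^2/12}.$$

We use four classical identities of Rogers, numbered (94), (96), (98), (99) in [S]. After expansion by the quintuple product identity they state, for $s\in\{1,2\}$ and $\varepsilon\in\{0,1\}$,
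$$\sum_{\substack{m\ge0\\ m\equiv\varepsilon\ (2)}}\frac{q^{m^2/4+(s-1)m/2}}{(q;q)_m}=\frac{q^{-s^2/60}}{(q;q)_\infty}\sum_{\substack{n\equiv s\ (5)\\ n\equiv s+\varepsilon\ (2)}}(-1)^{n+1}\chi(n)q^{n^2/60}.$$
Taking $s=2-a$ for $a=0,1$ gives the second formula. ∎

## 6. Proof of Theorem 3

Let $3\nmid j$. The summand of $\Theta_{s,j}$ is even in $l$, so we may replace the condition $l\equiv j$ by $l\equiv n\pmod3$. Substitute $n=(A+5B)/2$ and $l=(A-B)/2$, with $A,B$ odd. Then
$$\Theta_{s,j}=\sum_{A\equiv2s\ (5)}\chi_4(A)q^{A^2/40}\sum_B\chi_4(B)\chi(B-A)q^{B^2/8}.$$
We have $\chi(B-A)+\chi(B+A)=(\omega^A+\omega^{-A})\chi(B)$. Pairing $B$ with $-B$ and using the pentagonal number theorem, the inner sum is $(\omega^A+\omega^{-A})q^{1/8}(p;p)_\infty$.

The terms of $h$ correspond to $A=10k-3$. Those with $3\mid A$ sum to $g(q^9)$, and the others have exponents $\equiv1\pmod3$. The terms of $g$ correspond to $A=10k-1$. Those with $3\mid A$ sum to $-q^2h(q^9)$, and the others have exponents $\equiv0\pmod 3$. Hence
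$$(q;q)_\infty[T,\sigma S]_j=\rho_0\big(3g(q^9)-h(q)\big)+\rho_1\big(3q^2h(q^9)+g(q)\big).$$
With Proposition 9 and these dissections, we get
$$\sum_{i=0}^2[T,\sigma^iS]_j=3\,\frac{\rho_0g(q^9)+\rho_1q^2h(q^9)}{(q;q)_\infty}, \tag{6.1}$$
$$\sum_{i=0}^2\zeta^i[T,\sigma^iS]_j=\zeta(1-\zeta)\frac{\rho_0h(\zeta^2q)-\zeta^2\rho_1g(\zeta^2q)}{(q;q)_\infty}. \tag{6.2}$$

For a solution $Z$, define $k,u,v,w$ as follows.

| $j$ | $k$ | $u$ | $v$ | $w$ |
|---|---|---|---|---|
| $1$ | $Z(1,4)+qZ(2,4)$ | $Z(1,1)$ | $qZ(2,4)$ | $-Z(0,1)$ |
| $-1$ | $Z(1,2)$ | $Z(0,2)$ | $-Z(0,-1)$ | $q^2Z(3,5)$ |

In both rows $u+v+w=0$ by (5.1). Replacing $Z$ by $\sigma Z$ replaces $(k,u,v,w)$ by $(k,v,w,u)$. This is read off from Lemma 7; for $k$ in the first row one also uses $Z(-1,-2)=Z(0,1)+Z(1,4)+qZ(2,4)$. By (5.1) and (5.2),
$$[T,Z]_1=T(0,1)k+T(1,1)w-qT(-2,4)v,$$
$$[T,Z]_{-1}=\big((1+q)T(0,2)+q^2T(-1,5)\big)k+T(0,2)w-T(1,-1)u.$$
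The second line uses $Z(2,2)=k-w$, $T(-1,2)=T(0,2)+T(1,-1)$, and
$$T(0,-1)-T(-1,2)=T(0,2)+q^2T(-2,5)=(1+q)T(0,2)+q^2T(-1,5).$$

Take $Z=S$. In (6.1) only the $k$-terms survive. By Theorem 0, $k=P_5$ for $j=1$ and $k=P_4$ for $j=-1$. Since $P_4P_5=(q^9;q^9)_\infty/(q;q)_\infty$, this proves (1.4).

In (6.2) the $k$-terms cancel, and $(u,v,w)$ is replaced by $(1,\zeta^2,\zeta)\hat u$, where $\hat u=(1-\zeta^2)(u-\zeta^2v)$. By (1.1), $\hat u=(1-\zeta^2)U_{\zeta^2}$ for $j=1$ and $\hat u=(1-\zeta)V_\zeta$ for $j=-1$. Dividing by $\zeta(1-\zeta)$ and replacing $\zeta$ by $\zeta^2$ gives (1.5). ∎

## 7. Proof of Theorem 4

Proposition 9 with $j=0$ gives a nonsingular linear system for the six sums. We use the valence formula to show that the conjectured values satisfy the same system.

### 7.1 The linear system

Let $q=e^{2\pi i\tau}$ and $\eta_N=q^{N/24}(q^N;q^N)_\infty$. For odd $N$, put
$$\theta_N(r)=\sum_{n\equiv r\ (N)}(-1)^nq^{(2n-N)^2/(8N)}.$$
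This is odd and $N$-periodic in $r$. For $0<r<N$,
$$\theta_N(r)=(-1)^rq^{(N-2r)^2/(8N)}(q^r,q^{N-r},q^N;q^N)_\infty. \tag{7.1}$$

In $\Theta_{s,0}$ substitute $A=n+5l$ and $B=n-l$. These run over odd integers with $A\equiv s\pmod5$ and $A\equiv B\pmod9$. The summand is $\chi_4(A)\chi_4(B)\chi(B)q^{A^2/360+B^2/72}$. Writing $A\equiv-2r\pmod{45}$ gives $\Theta_{s,0}=\Theta(2s)$, where
$$\Theta(u)=\sum_{\substack{r\bmod45\\ r\equiv u\ (5)}}\chi(r)\theta_{45}(r)\theta_9(r)=-\Theta(-u).$$

By Lemma 7,
$$\sigma Z(0,0)=-q^{2/3}Z(2,3),\qquad \sigma Z(1,3)=q^{-1/3}Z(0,0),\qquad \sigma Z(2,3)=-q^{-1/3}Z(1,3).$$
Put $(t_0,t_1,t_2)=(T(0,0),T(1,0),T(-1,3))$. Proposition 9 and Theorem 0 give
$$\begin{aligned}
P_1t_0+qP_3t_1+qP_2t_2&=\frac{\rho_0q^{-1/60}\Theta(2)+\rho_1q^{11/60}\Theta(4)}{(q;q)_\infty(p;p)_\infty},\\
P_2t_0-P_1t_1-qP_3t_2&=\rho_0H-\rho_1G,\\
P_3t_0+P_2t_1-P_1t_2&=0.
\end{aligned} \tag{7.2}$$

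For $u\in(\mathbb Z/45)^\times$, and with $\theta=\theta_{45}$, define $K(u)=\eta_9^2/(\eta_3\theta_9(u))$ and
$$R(u)=\frac{\eta_{45}^5}{\eta_3\,\theta(20u)}\left(\frac1{\theta(u)\theta(8u)\theta(13u)}-\frac1{\theta(4u)\theta(7u)\theta(13u)}+\frac1{\theta(7u)\theta(16u)\theta(17u)}\right).$$
Then $(K(1),K(2),K(4))=(-q^{-1/18}P_1,\,q^{5/18}P_2,\,q^{11/18}P_3)$.

Define $R^*(u)$ as the factor times the sum in the table below. Extend it to all 24 units by $R^*(-u)=R^*(u)$ and $R^*(19u)=-R^*(u)$.

| $u$ | factor | sum | coefficients of $q^0,\dots,q^7$ in the sum |
|---|---|---|---|
| 1 | $q^{127/180}$ | $q^{-1}Y(0,0)$ | 1, 0, 1, 2, 1, 2, 4, 2 |
| 2 | $q^{103/180}$ | $X(-1,3)$ | 1, 0, 1, 1, 1, 2, 3, 2 |
| 4 | $q^{7/180}$ | $Y(1,0)$ | 1, 0, 0, 1, 0, 0, 2, 0 |
| 8 | $-q^{-17/180}$ | $X(0,0)$ | 1, 1, 1, 2, 2, 2, 4, 5 |
| 16 | $q^{67/180}$ | $Y(-1,3)$ | 1, 0, 0, 1, 1, 0, 3, 1 |
| 32 | $-q^{403/180}$ | $q^{-2}X(1,0)$ | 1, 1, 0, 1, 2, 1, 3, 3 |

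Apply (7.1) in each row. It shows that $R(u)$ is the factor times the first expression for that sum in Theorem 4, and $-R(19u)$ is the factor times the second. So Theorem 4 says exactly that $R=R^*$.

The last column is computed from the terms $n\le3$ of (1.3). Expanding the twelve product expressions gives the same values modulo $q^8$. Hence
$$R(u)-R^*(u)=O(q^{8-17/180})\quad\text{for all }u. \tag{7.3}$$

Put $W_0(u)=\Theta(u)/(\eta_1\eta_3)$, $W_1(u)=-\theta_5(2u)/\eta_1$ and $W_2(u)=0$. Then
$$\sum_{v\in\{1,16,31\}}K(2^iuv)R^*(uv)=W_i(u)\qquad(i=0,1,2). \tag{7.4}$$
Indeed, for $u=1$ and $u=2$ these are the equations (7.2) for $T=Y$ and $T=X$, up to signs and powers of $q$. Both sides are invariant under $u\mapsto16u$, and change sign under $u\mapsto-u$ and $u\mapsto19u$. This covers all units.

Define
$$D_i(u)=\sum_{v\in\{1,16,31\}}K(2^iuv)R(uv)-W_i(u).$$
These functions are holomorphic on the upper half-plane. By (7.3) and (7.4),
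$$\operatorname{ord}_\infty D_i(u)\ge8-\tfrac{17}{180}-\tfrac1{18}=7.85. \tag{7.5}$$
The matrix $(K(2^iuv))_{i,v}$ is nonsingular, because each row and each column has exactly one entry of negative order. It therefore suffices to prove $D_i(u)=0$.

### 7.2 Modularity

Write $e(x)=e^{2\pi ix}$. Call $(f_u)_{u\in(\mathbb Z/45)^\times}$ a *family* of weight $w$ and index $\iota\in\frac1{45}\mathbb Z/\mathbb Z$ if
$$f_u(\gamma\tau)=(c\tau+d)^we(ab\,\iota u^2)f_{au}(\tau)\qquad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(45).$$
Products and quotients of families are families. The index is the class modulo 1 of the exponents of $q$ in $f_1$.

For $N\mid45$ put $k_N(r)=\theta_N(r)/\eta_N^3$. Choosing $r$ even in its class, we have $k_N(r)=q^{r^2/(2N)}\phi(r\tau,N\tau)$, where
$$\phi(z,\tau)=\eta_1^{-3}\sum_{k\in\mathbb Z}(-1)^kq^{(2k-1)^2/8}e\big((k-\tfrac12)z\big).$$
Jacobi's transformation law states that, for $\gamma\in SL_2(\mathbb Z)$,
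$$\phi\Big(\frac z{c\tau+d},\gamma\tau\Big)=(c\tau+d)^{-1}e\Big(\frac{cz^2}{2(c\tau+d)}\Big)\phi(z,\tau).$$
Apply it to the matrix $\left(\begin{smallmatrix}a&bN\\c/N&d\end{smallmatrix}\right)$ at the point $(r(a\tau+b),N\tau)$. We obtain
$$k_N(r)(\gamma\tau)=(c\tau+d)^{-1}e\Big(\frac{abr^2}{2N}\Big)k_N(ar)(\tau).$$
So $u\mapsto k_N(ru)$ is a family of weight $-1$.

We also use the eta-quotient criterion [O, Theorem 1.64]. If $w=\frac12\sum r_\delta$ is an integer and $\sum\delta r_\delta\equiv\sum(45/\delta)r_\delta\equiv0\pmod{24}$, then $\prod_{\delta\mid45}\eta_\delta^{r_\delta}$ transforms on $\Gamma_0(45)$ with weight $w$ and character $\big(\frac{(-1)^w\prod\delta^{r_\delta}}{d}\big)$. Put
$$E_1=\eta_3^{-1}\eta_5^3\eta_9\eta_{45}^7,\qquad E_2=\eta_3^{-2}\eta_9^4\eta_{45}^{10}.$$
The two sums in the criterion are $336,24$ for $E_1$ and $480,0$ for $E_2$. Thus $u\mapsto\chi(u)E_1$ and $u\mapsto E_2$ are families of weights 5 and 6.

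Let $\Lambda=\eta_3^2\eta_9\eta_{45}^7$. Each term of $\Lambda K(2^iuv)R(uv)$ is, up to sign, the reciprocal of a product of one $k_9$ and four $k_{45}$'s. Since $\theta_3(u)=-\chi(u)\eta_1$, we also have
$$\Lambda W_1(u)=\chi(u)E_1\frac{k_5(2u)}{k_3(u)},\qquad \Lambda W_0(u)=-\frac{E_2}{k_3(u)}\sum_{\substack{r\bmod 45\\ r\equiv1\ (5)}}\chi(r)k_{45}(ru)k_9(ru).$$
So every summand of $\Lambda D_i$ is a family of weight 5.

For fixed $i$ the indices agree. Indeed, all summands of $D_0(1)$, $D_1(1)$ and $D_2(1)$ have exponents congruent modulo 1 to $-7/20$, $-1/60$ and $19/60$, respectively. Hence $\Lambda D_i$ is a family of weight 5. Since $\Lambda^{24}$ is a modular form of weight 120 on $\Gamma_0(45)$, the product
$$\mathcal D_i=\prod_uD_i(u)^{45}$$
is $\Gamma_0(45)$-invariant. Moreover, if $\mathcal D_i=0$, then one factor vanishes identically, and the family property forces all of them to vanish.

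### 7.3 The valence formula

We measure the order at a cusp $\gamma\infty=a/c$ by the least exponent of $q$ after applying $\gamma$. The standard formulas (see [B]) are as follows. With $\delta_N=\gcd(c,N)$, $N\nmid r$, and $\{\cdot\}$ the fractional part,
$$\operatorname{ord}\eta_N=\frac{\delta_N^2}{24N},\qquad \operatorname{ord}\theta_N(r)=\frac{\delta_N^2}{2N}\Big(\Big\{\frac{ar}{\delta_N}\Big\}-\frac12\Big)^2.$$

Let $\delta=\gcd(c,45)$. For a unit $r$ we have $\operatorname{ord}\theta_{45}(r)\le(\delta-2)^2/360$. The same bound holds for $r=20u$ when $5\nmid\delta$. For $\delta=5,15$ we have $\operatorname{ord}\theta_{45}(20u)=25/360$. Also $\operatorname{ord}W_i\ge-\operatorname{ord}(\eta_1\eta_3)$.

This gives the following lower bounds, in units of $1/1080$, at the cusps of $\Gamma_0(45)$ other than $\infty$.

| $\delta$ | 1 | 3 | 5 | 9 | 15 |
|---|---|---|---|---|---|
| total width of these cusps | 45 | 10 | 9 | 5 | 2 |
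| $R$ | −22 | −102 | −46 | −318 | −606 |
| $K$ | −20 | −60 | −20 | −60 | −60 |
| $W_i$ | −60 | −180 | −60 | −180 | −180 |
| $D_i$ | −60 | −180 | −66 | −378 | −666 |

The function $\mathcal D_i$ is a product of $24\cdot45=1080$ factors $D_i(u)$. It therefore has at most
$$45\cdot60+10\cdot180+9\cdot66+5\cdot378+2\cdot666=8316$$
poles on $X_0(45)$, counted with multiplicity. By (7.5) it vanishes at $\infty$ to order at least $1080\cdot7.85=8478$. Hence $\mathcal D_i=0$, so every $D_i(u)$ vanishes and $R=R^*$. ∎
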